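\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lc}{\left\lceil}
\newcommand{\rc}{\right\rceil}

\title[Integral representations from two fibres]{Integral representations on relative holomorphic differentials: a short proof of a theorem of Karanikolopoulos and Kontogeorgis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the integral representation on the relative differentials of the Bertin--M\'ezard family is determined by its generic and closed fibres. This gives a short proof of its decomposition, which also applies to polydifferentials.
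\end{abstract}

\thanks{{\bf keywords:} Automorphisms, Curves, Differentials, Integral representations. {\bf AMS subject classification} 14H37}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a smooth projective curve. In characteristic zero its representation on the holomorphic differentials is described by the formulas of Hurwitz \cite{Hu} and Chevalley--Weil \cite{CW}. Over an algebraically closed field $k$ of characteristic $p>0$ the representation need not be semisimple. For cyclic $p$-groups its Jordan blocks were found by Valentini and Madan \cite{VM}; see also \cite{Na}.

The two situations meet in a smooth projective family of curves $\cX\to\Spec R$ with a $G$-action. Here $R$ is a noetherian local domain with residue field $k$, whose fraction field $L$ has characteristic zero. For $n\geq1$ put
\[
M_n=H^0(\cX,\Omega_{\cX/R}^{\otimes n}).
\]
The space of holomorphic $n$-differentials has the same dimension on all fibres. Hence, by Grauert's theorem \cite[III.12.9]{Ha}, $M_n$ is a \emph{lattice}, that is, an $R[G]$-module which is free of finite rank over $R$, and $M_n\otimes L$ and $M_n\otimes k$ are the spaces of holomorphic $n$-differentials of the generic and the closed fibre.

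Karanikolopoulos and Kontogeorgis \cite{KK} asked for the structure of the lattices $M_n$. They determined $M_1$ for the family that Bertin and M\'ezard \cite{BM} built from the theory of Oort, Sekiguchi and Suwa \cite{SOS}. In general a lattice cannot be recovered from its two fibres. The point of this article is that this one can, because of the following standard fact.

\begin{lemma}\label{lift}
Let $A$ be a square matrix over $R$, with reduction $\bar A$ over $k$. If the rank of $A$ over $L$ is at most the rank of $\bar A$, then every vector of $\ker\bar A$ lifts to a vector of $\ker A$ over $R$.
\end{lemma}

\begin{proof}
Use unit entries as pivots for as long as possible. This brings $A$, by row and column operations invertible over $R$, to the form $\mathrm{diag}(I,B)$ with $\bar B=0$. The hypothesis forces $B=0$, and for $\mathrm{diag}(I,0)$ the claim is clear.
\end{proof}

From now on $G=\langle\sigma\rangle$ has order $p$, and $R$ contains a primitive $p$-th root of unity $\zeta$. For $1\leq j\leq p$ we set
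\[
P_j=(T-\zeta)(T-\zeta^2)\cdots(T-\zeta^j),\qquad U_j=R[T]/(P_j).
\]
With $\sigma$ acting as $T$, the module $U_j$ is a lattice of rank $j$. Since $\zeta$ reduces to $1$, its reduction is the Jordan block $J_j=k[T]/(T-1)^j$.

\begin{proposition}\label{crit}
Let $h_1,\ldots,h_r\in\{1,\ldots,p\}$ and put $d_j=\#\{i:h_i\geq j\}$. Let $M$ be a lattice such that
\begin{enumerate}
\item[(a)] for $1\leq j\leq p$, the $\zeta^j$-eigenspace of $\sigma$ on $M\otimes L$ has dimension at most $d_j$;
\item[(b)] $M\otimes k$ contains $J_{h_1}\oplus\cdots\oplus J_{h_r}$ as a submodule.
\end{enumerate}
Then $M\cong U_{h_1}\oplus\cdots\oplus U_{h_r}$.
\end{proposition}

\begin{proof}
For $j\geq0$, counting the pairs $(i,s)$ with $j<s\leq h_i$ in two ways gives
\begin{equation}\label{count}
\sum_{s>j}d_s=\sum_i\max(h_i-j,0).
\end{equation}
As $\sigma$ is diagonalizable over $L$, condition (a) and the case $j=0$ show that $M$ has rank at most $\sum h_i$. So the submodule in (b) is all of $M\otimes k$.

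Now let $1\leq j\leq p$. By (a), the rank of $P_j(\sigma)$ over $L$ is at most the left side of eq.~(\ref{count}). The rank of its reduction $(\sigma-1)^j$ is the right side. By lemma \ref{lift}, a generator of the summand $J_{h_i}$ therefore lifts to some $e_i\in M$ with $P_{h_i}(\sigma)e_i=0$. Sending $1\in U_{h_i}$ to $e_i$ defines a map of lattices $\bigoplus_iU_{h_i}\to M$ whose reduction is an isomorphism. Its determinant is then a unit, so it is an isomorphism.
\end{proof}

The summands in \cite{KK} are the following lattices.

\begin{definition}
Set $\lambda=\zeta-1$ and let $\sigma$ act on the polynomial ring $R[X]$ by $\sigma(X)=\zeta X+1$. For $0\leq\nu\leq p-1$ we put
\[
V_\nu=(\lambda X+1)\cdot\langle1,X,\ldots,X^\nu\rangle_R.
\]
\end{definition}

We have $\sigma(\lambda X+1)=\zeta(\lambda X+1)$. In the basis $\zeta^i(\lambda X+1)X^i$, the images under $\sigma$ are thus the rows of the triangular matrix $\big(\zeta^{i+1}\binom ij\big)_{0\leq i,j\leq\nu}$, whose eigenvalues are $\zeta,\ldots,\zeta^{\nu+1}$. Over $k$ the action is $X\mapsto X+1$, and $\sigma-1$ lowers each of the degrees $1,\ldots,p-1$ by exactly one. Therefore
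\begin{equation}\label{block}
V_\nu\otimes k=\langle1,X,\ldots,X^\nu\rangle_k\cong J_{\nu+1}.
\end{equation}
So $V_\nu$ is indecomposable, and proposition \ref{crit} with $r=1$ gives $V_\nu\cong U_{\nu+1}$.

We will prove:

\begin{theorem}[Karanikolopoulos--Kontogeorgis]\label{main}
Let $\sigma$ have order $p\neq2$ and conductor $m=pq-l$, where $q\geq1$ and $1\leq l\leq p-1$. Let $\cX$ be the Bertin--M\'ezard family, recalled in section \ref{model}, over the Oort--Sekiguchi--Suwa factor
\[
R=\begin{cases}
W(k)[\zeta][[x_1,\ldots,x_q]]&\text{if }l=1,\\
W(k)[\zeta][[x_1,\ldots,x_{q-1}]]&\text{if }l>1
\end{cases}
\]
of the versal deformation ring. Then, as $R[G]$-modules,
\[
H^0(\cX,\Omega_{\cX/R})\cong\bigoplus_{\nu=0}^{p-2}V_\nu^{\delta_\nu},\qquad
\delta_\nu=\begin{cases}
q+\lc\frac{(\nu+1)l}{p}\rc-\lc\frac{(\nu+2)l}{p}\rc&\text{if }\nu\leq p-3,\\[4pt]
q-1&\text{if }\nu=p-2.
\end{cases}
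\]
\end{theorem}

\begin{remark}
In the arXiv text of \cite{KK}, the index $\nu$ in the formula for $\delta_\nu$ is printed as $a$, and the rank of $V_\nu$ is given as $\nu$ instead of $\nu+1$. The indecomposable lattice is specified there by the triangular matrix above. The span of the powers $(\lambda X+1)^i$, $1\leq i\leq\nu+1$, which is also used there, agrees with it only after $\lambda$ is inverted.
\end{remark}

The only earlier proof we know is the original one. It starts from Boseck's basis \cite{Bo} on the generic fibre, embeds the eigenspaces into one another, chooses complements, and passes to a basis with good reduction. It then computes the ramification and a second Boseck basis for the Artin--Schreier family over $R/\lambda R$, and matches the two bases. These explicit bases have further uses \cite{CKK}, but the theorem does not need them. We only check (a) and (b), separately, each by one valuation estimate. No relative differential is written down, and neither the genus nor the branch locus of the generic fibre is computed.

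The idea of deducing the similarity of matrices from a constant rank condition goes back to Wasow and Ostrowski \cite{Wa}, and over integral domains to Ohm and Schneider \cite{OS}. Proposition \ref{crit} is a variant of it. The different question of which modular representations admit a lift is studied for metacyclic groups in \cite{KT} and \cite{DV}. Our two valuation estimates are of the classical kind found in \cite{Bo} and \cite{VM}, and it was already observed in \cite{KK} that one index set labels the differentials in both characteristics. What we add is that this numerical coincidence alone determines the lattice. As an application we obtain $M_n$ for every $n$.

\section{The explicit deformation}

\subsection{The Bertin--M\'ezard family}\label{model}

Put $a(x)=x^q+x_1x^{q-1}+\cdots+x_q$, with $x_q=0$ if $l>1$. The curve $\cX$ of theorem \ref{main} is the smooth projective family over $R$ obtained by normalization from
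\begin{equation}\label{family}
(\lambda X+1)^p=1+\frac{\lambda^px^l}{a(x)^p},\qquad\sigma(x)=x,\quad\sigma(X)=\zeta X+1;
\end{equation}
see \cite[sec.~4.3]{BM}. Its generic fibre is the smooth projective model of eq.~(\ref{family}) over $L$, and its closed fibre is that of $X^p-X=x^{-m}$ over $k$. Both are Galois covers of the $x$-line with group $G$. We use nothing else about $\cX$.

In the coordinates $u=1/x$ and $w=u^qa(x)(\lambda X+1)$ the two fibres are
\begin{align}
w^p&=f(u):=(1+x_1u+\cdots+x_qu^q)^p+\lambda^pu^m,&\sigma(w)&=\zeta w,\label{kummer}\\
X^p-X&=u^m,&\sigma(X)&=X+1.\label{AS}
\end{align}
If $l>1$ then $\deg f=m$, because $x_q=0$ and $p(q-1)<m$. If $l=1$ then $\deg f=pq=m+1$.

We compare both fibres with the triangle
\[
\Delta=\{(i,j)\in\Z^2:\ i,j\geq1,\ pi+mj<pm\}.
\]
Let $h_i$ be the number of its points with first coordinate $i$, and let $h_1,\ldots,h_r$ be the nonzero ones among these column heights. They are less than $p$. Let $d_j$ be the number of points with second coordinate $j$. Then $d_j=\#\{i:h_i\geq j\}$, as in proposition \ref{crit}.

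\subsection{Holomorphic differentials of the Kummer fibre}

The rows of $\Delta$ bound the eigenspaces.

\begin{lemma}\label{rows}
For $1\leq j\leq p$, the $\zeta^j$-eigenspace of $\sigma$ on $M_1\otimes L$ has dimension at most $d_j$.
\end{lemma}

\begin{proof}
Let $\omega\neq0$ be a holomorphic differential on the curve (\ref{kummer}) with $\sigma\omega=\zeta^j\omega$. Then $w^{p-j}\omega$ is invariant, so
\[
w^{p-j}\omega=c(u)\,du\qquad\text{with }c\in L(u).
\]
Let $v$ be the normalized valuation at a place of the curve, and let $e$ be its ramification index over $L(u)$.

Above the affine $u$-line we have $v(w)\geq0$ and $v(du)=e-1$, hence $v(c)>-e$. As $e$ divides $v(c)$, this gives $v(c)\geq0$. So $c$ is a polynomial. Put $i=\deg c+1$.

Above $u=\infty$ we have $v(c\,du)=-ei-1$ and $v(w)=-e\deg f/p$. Thus $v(\omega)\geq0$ implies
\[
pi<(p-j)\deg f.
\]
If $l>1$ this says that $(i,j)\in\Delta$. If $l=1$ both sides are multiples of $p$, so $pi\leq(p-j)(m+1)-p<(p-j)m$, and again $(i,j)\in\Delta$. Hence $i\leq d_j$, and the linear map $\omega\mapsto c$ embeds the eigenspace into the polynomials of degree less than $d_j$.
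\end{proof}

\section{On the closed fibre and its lift}

The columns of $\Delta$ give Jordan blocks.

\begin{lemma}\label{columns}
The module $M_1\otimes k$ contains $J_{h_1}\oplus\cdots\oplus J_{h_r}$.
\end{lemma}

\begin{proof}
On the curve (\ref{AS}) consider the differentials
\[
\omega_{ij}=u^{i-1}X^{j-1}du,\qquad(i,j)\in\Delta.
\]
They are linearly independent, since $X$ has degree $p$ over $k(u)$. They are regular above the affine $u$-line, since $u$ and $X$ are. Above $u=\infty$ the equation gives $pv(X)=mv(u)$, and $p\nmid m$ forces $v(u)=-p$ and $v(X)=-m$. From $dX=-mu^{m-1}du$ we get
\begin{equation}\label{order}
v(\omega_{ij})=v\Big(u^{i-m}X^j\,\frac{dX}{X}\Big)=pm-pi-mj-1,
\end{equation}
which is nonnegative on $\Delta$. So the $\omega_{ij}$ are holomorphic. For fixed $i$ they span $\langle1,X,\ldots,X^{h_i-1}\rangle_k\,u^{i-1}du$, which is $J_{h_i}$ by eq.~(\ref{block}).
\end{proof}

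\begin{proof}[Proof of theorem \ref{main}]
Lemmas \ref{rows} and \ref{columns} are conditions (a) and (b) of proposition \ref{crit}. Hence
\[
M_1\cong\bigoplus_iU_{h_i}\cong\bigoplus_iV_{h_i-1}.
\]
The multiplicity of $V_\nu$ is the number of columns of height $\nu+1$, namely $d_{\nu+1}-d_{\nu+2}$. For $1\leq j\leq p-1$, the number $d_j$ counts the positive integers less than $(p-j)m/p$, so
\begin{equation}\label{dj}
d_j=\lc\frac{(p-j)m}{p}\rc-1=(p-j)q-l+\lc\frac{jl}{p}\rc-1.
\end{equation}
Subtracting gives the stated $\delta_\nu$ for $\nu\leq p-3$. Finally $d_p=0$ and $d_{p-1}=\lceil m/p\rceil-1=q-1$, so $\delta_{p-2}=q-1$.
\end{proof}

\subsection{On the theorems of Hurwitz and Valentini--Madan}

Tensoring the decomposition with $L$ and with $k$ shows that both lemmas are sharp. The eigenvalue $\zeta^j\neq1$ has multiplicity exactly (\ref{dj}) on the generic fibre, and the Jordan blocks on the closed fibre have exactly the sizes $h_i$. So the results of \cite{Hu} and \cite{VM} for these two curves come out of the proof.

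For example, for $p=5$ and $m=7$ the rows of $\Delta$ have lengths $5,4,2,1$ and its columns have heights $4,3,2,2,1$. Thus $M_1\cong V_3\oplus V_2\oplus V_1^2\oplus V_0$.

\subsection{On polydifferentials}

The same argument answers the question of \cite{KK} for all $n$, for this family. Put $\kappa=pm-p-m-1$ and
\[
\Delta_n=\{(i,j)\in\Z^2:\ i\geq1,\ 1\leq j\leq p,\ p(i-1)+m(j-1)\leq n\kappa\},
\]
so that $\Delta_1=\Delta$.

\begin{theorem}
Let $\cX$ be as in theorem \ref{main}, let $n\geq1$, and let $h_1,\ldots,h_r$ now be the nonzero column heights of $\Delta_n$. Then, with $\sigma$ acting as $T$,
\[
M_n\cong\bigoplus_{i=1}^rR[T]\big/\big((T-\zeta^n)(T-\zeta^{n+1})\cdots(T-\zeta^{n+h_i-1})\big).
\]
\end{theorem}

\begin{proof}
We apply proposition \ref{crit} to $M_n$ with $\zeta^{1-n}\sigma$ in place of $\sigma$, which does not change the reduction. On the closed fibre, the computation in eq.~(\ref{order}) with $i=j=1$ gives $v(du)=\kappa$ at infinity. So the differentials $u^{i-1}X^{j-1}(du)^n$ with $(i,j)\in\Delta_n$ are holomorphic, and (b) follows as in lemma \ref{columns}.

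For (a), let $\omega\neq0$ in $M_n\otimes L$ satisfy $\sigma\omega=\zeta^{n+j-1}\omega$, where $1\leq j\leq p$. Put $t=n(p-1)-(j-1)\geq0$. Then $w^t\omega=c(u)(du)^n$ with $c\in L(u)$. At an unramified place above the affine line we have $v(c)\geq0$. At a ramified one we have $v(w)\geq1$ and $v(du)=p-1$, so $v(c)\geq t-n(p-1)>-p$, and $v(c)\geq0$ because $p$ divides $v(c)$. Thus $c$ is a polynomial.

At infinity $e=p$ if $l>1$, and $e=1$ if $l=1$. Since $v(du)=-e-1$ there, the condition $v(\omega)\geq0$ reads
\[
p\deg c\leq\begin{cases}
tm-n(p+1)=n\kappa-m(j-1)&\text{if }l>1,\\
t(m+1)-2np=n\kappa-(m+1)(j-1)&\text{if }l=1.
\end{cases}
\]
In both cases $(\deg c+1,j)\in\Delta_n$, and (a) follows as in lemma \ref{rows}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J.~Bertin and A.~M\'ezard, \emph{D\'eformations formelles des rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques}, Invent. Math. \textbf{141} (2000), 195--238.

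\bibitem{Bo} H.~Boseck, \emph{Zur Theorie der Weierstrasspunkte}, Math. Nachr. \textbf{19} (1958), 29--63.

\bibitem{CKK} H.~Charalambous, K.~Karagiannis and A.~Kontogeorgis, \emph{The relative canonical ideal of the Artin--Schreier--Kummer--Witt family of curves}, arXiv:1905.05545.

\bibitem{CW} C.~Chevalley and A.~Weil, \emph{\"Uber das Verhalten der Integrale 1.~Gattung bei Automorphismen des Funktionenk\"orpers}, Abh. Math. Sem. Univ. Hamburg \textbf{10} (1934), 358--361.

\bibitem{DV} H.~Dang and A.~Vasiu, \emph{On lifting representations and actions on curves of the metacyclic groups $C_{p^s}\rtimes C_m$}, arXiv:2609.03191.

\bibitem{Ha} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{Hu} A.~Hurwitz, \emph{\"Uber algebraische Gebilde mit eindeutigen Transformationen in sich}, Math. Ann. \textbf{41} (1893), 403--442.

\bibitem{KK} S.~Karanikolopoulos and A.~Kontogeorgis, \emph{Integral representations of cyclic groups acting on relative holomorphic differentials of deformations of curves with automorphisms}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2369--2383; arXiv:1203.0768.

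\bibitem{KT} A.~Kontogeorgis and A.~Terezakis, \emph{On the lifting problem of representations of a metacyclic group}, arXiv:2301.01032.

\bibitem{Na} S.~Nakajima, \emph{Action of an automorphism of order $p$ on cohomology groups of an algebraic curve}, J. Pure Appl. Algebra \textbf{42} (1986), 85--94.

\bibitem{OS} J.~Ohm and H.~Schneider, \emph{Matrices similar on a Zariski-open set}, Math. Z. \textbf{85} (1964), 373--381.

\bibitem{SOS} T.~Sekiguchi, F.~Oort and N.~Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 345--375.

\bibitem{VM} R.~C. Valentini and M.~L. Madan, \emph{Automorphisms and holomorphic differentials in characteristic $p$}, J. Number Theory \textbf{13} (1981), 106--115.

\bibitem{Wa} W.~Wasow, \emph{On holomorphically similar matrices}, J. Math. Anal. Appl. \textbf{4} (1962), 202--206.

\end{thebibliography}

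\end{document}
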